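\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\SP}{\operatorname{SP}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{Multivalued Perturbations in Polyfolds:\\ Completeness of the Virtual Class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction and Survey of Results}

Hofer, Wysocki and Zehnder \cite{HWZ3} perturb a Fredholm section of a polyfold bundle by small multisections and integrate closed forms over the perturbed solution set. If one of these integrals is nonzero, solutions survive every small perturbation. This paper proves the converse. If the integrals vanish for all closed forms defined near the solution set, then an arbitrarily small multisection removes all solutions. More generally, we determine the closed subsets near which the solutions can be confined.

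The first part of the paper is an obstruction theory for multisections of vector bundles. The second part carries it over to polyfolds. The appendix corrects a normalization in \cite{HWZ3} and settles a question raised there.

\subsection{Background}

We use the terminology of \cite{HWZ2,HWZ3}. Multisections go back to Fukaya and Ono \cite{FO} and were developed in \cite{CMS,Mc}. Virtual classes in the \v Cech homology of a moduli space are constructed in \cite{MW,P1}. These works pass from perturbations to invariants. I have not found the opposite implication in the literature.

For single-valued perturbations that implication is false. Without symmetries the obstruction is a framed cobordism class \cite{ET}, and with symmetries there are further integer invariants \cite{FO2,BX}. Our theorem says that multisections see none of this finer information.

The classical model for the result is Hopf's theorem, in the form that an isolated set of fixed points of index zero can be removed \cite{ON}. Maps into symmetric powers were used in fixed point theory by Maxwell \cite{Ma}. The main topological input here is the theorem of Dold and Thom \cite{DT}. The reduction to a single finite-dimensional orbifold follows an idea of Siebert \cite{Si}, see also \cite{AMS}, and uses Pardon's theorem on vector bundles \cite{P2}.

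\subsection{Survey of the Main Results}

Throughout, $W\to Z$ is a strong polyfold bundle with $\partial Z=\emptyset$, whose base and fibers are modeled on separable sc-Hilbert spaces. We fix an auxiliary norm $N$ and a proper oriented Fredholm section $f$ of index $d$, with solution set $S$. For a multisection $\lambda$ we write $S(f,\lambda)=\{z\mid\lambda(f(z))>0\}$.

If $\omega$ is a closed sc-differential $d$-form on an open neighborhood of $S$, put
$$\Phi_f(\omega)=\int_{S(f,\lambda)}\omega ,$$
where $\lambda$ is small, transversal, and supported in that neighborhood. The integral is weighted by $\lambda\circ f$ and by the reciprocal order of the \emph{full} isotropy group. Section \ref{norm} explains why this differs from the convention of \cite{HWZ3}.

\begin{thm}[Completeness]\label{main}
Assume that the fibers of $W$ over $S$ are infinite-dimensional, and let $A\subset S$ be closed. The following are equivalent.
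\begin{itemize}
\item[(a)] For all open sets $U\supset S$ and $O\supset A$ and every $\varepsilon>0$, there is an $\mathrm{sc}^+$-multisection $\lambda$ supported in $U$ with $N(\lambda)<\varepsilon$ and $S(f,\lambda)\subset O$.
\item[(b)] $\Phi_f(\omega)=0$ for every closed $d$-form $\omega$ which is defined near $S$ and vanishes near $A$.
\end{itemize}
\end{thm}

In homological language, (b) says that the rational virtual class is carried by $A$. Taking $A=O=\emptyset$ gives the following alternative.

\begin{cor}[Persistence or removal]\label{alt}
Under the same assumption exactly one of the following holds.
\begin{itemize}
\item[(1)] $\Phi_f(\omega)\ne0$ for some closed form near $S$. Then $S(f,\lambda)\neq\emptyset$ for all sufficiently small $\lambda$ supported sufficiently close to $S$.
\item[(2)] There are arbitrarily small $\lambda$, supported arbitrarily close to $S$, with $S(f,\lambda)=\emptyset$.
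\end{itemize}
\end{cor}

A closed $0$-form is locally constant, so the theorem also gives a Hopf theorem for the rational degree.

\begin{cor}[Degree]
Assume in addition that $d=0$ and $S$ is connected. Then the solutions can be confined to any neighborhood of any prescribed point of $S$. They can be removed if and only if $\Phi_f(1)=0$.
\end{cor}

\begin{example}
Let $\eta:\C^2\to\R^3$ be the quadratic Hopf map, let $H$ be an infinite-dimensional sc-Hilbert space, and put $f(x,y)=(\eta(x),y)$ on $\C^2\oplus H$. Then $S$ is a point and $d=1$. Perturbed solution sets represent the nonzero element of the first stable stem, so no small single-valued perturbation removes the solution. A closed $1$-form is exact near a point, so a small multisection does remove it, although there is no isotropy.
\end{example}

The scope of the result is limited. It is a converse to the invariance theorem of \cite{HWZ3} and produces no new invariants, and I do not claim that it outweighs that foundational work. I have not proved a version with boundary. Nor have I proved the global version, in which $\Phi_f$ is only assumed to vanish on $H^*_{dR}(Z)$ and large perturbations are allowed.

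\subsection{The Case of Gromov--Witten Theory}

The Cauchy--Riemann section over the polyfold of stable curves in a closed symplectic manifold of positive dimension satisfies our assumptions \cite{HWZgw}. Let $S$ be an open and closed part of a moduli space of stable maps, and restrict the section to a neighborhood of $S$ containing no other solutions. If the virtual class of $S$ vanishes, then a small multisection removes $S$ and leaves the other curves untouched. If it does not vanish, no sufficiently small multisection does so. The perturbation is abstract, and nothing is asserted about removing curves by changing the almost complex structure.

\section{Multisections of Vector Bundles}

We write $\SP^n(Y)=Y^n/\Sigma_n$ and regard its points as multisets. Union of multisets is written as a sum, and $n\cdot y$ is the point $y$ with multiplicity $n$. Cohomology in this section has rational coefficients.

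\subsection{Symmetric Powers}

Let $k\ge2$, $G=U(k)$, $Y=\C^k\setminus\{0\}$ and $m=2k-1$. The space $\SP^n(Y)$ is simply connected, and $\SP^\infty(Y)$ is a $K(\Z,m)$ by \cite{DT}. The inclusion $\SP^n(Y)\to\SP^\infty(Y)$ is an isomorphism on integral homology in degrees at most $n$, see \cite{St}. Hence for $n>m$ and $j<n$,
\begin{equation}\label{pi}
\pi_j(\SP^nY)=\begin{cases}\Z,& j=m,\\ 0,& j\neq m.\end{cases}
\end{equation}
The generator is represented by letting one point run over the unit sphere while the others stay fixed. We call the class of a map $S^m\to\SP^n(Y)$, divided by $n$, its \emph{normalized degree}.

Let $\Theta\in H^{2k}_G(\C^k,Y)$ be the Thom class. The rational cohomology of a finite quotient is the invariant part of the cohomology. So there is a unique class
$$\Theta_n\in H_G^{2k}(\SP^n\C^k,\SP^nY)$$
whose pull-back to $(\C^k)^n$ is $\frac1n\sum_i \mathrm{pr}_i^*\Theta$. It pulls back to $\Theta$ under $y\mapsto n\cdot y$. On a $2k$-disk with boundary in $\SP^nY$, its value is the normalized degree of the boundary.

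The normalized degree of a sum of maps is the weighted mean of their normalized degrees. It is unchanged by the action of $G$, since $G$ is connected.

\subsection{The Euler Class is the Only Obstruction}

\begin{prop}\label{obs}
Let $(Q,Q_0)$ be a finite $G$-CW pair with finite isotropy groups. Let $s:Q\to\C^k$ be equivariant and nowhere zero on $Q_0$. If $s^*\Theta=0$ in $H^{2k}_G(Q,Q_0)$, then for some $n$ there is an equivariant map
$$h:Q\to\SP^n(Y)\qquad\text{with}\quad h=n\cdot s\ \text{ on }Q_0 .$$
\end{prop}

\begin{proof}
Let $c$ be a common multiple of the orders of the isotropy groups. Write $Q^j$ for the union of $Q_0$ and the equivariant $j$-skeleton. We start with $h=n\cdot s$ on $Q_0$, where $n>\max(m,\dim Q/G)$. During the proof $n$ will be replaced by multiples of itself.

\emph{Extension over a skeleton.} Suppose $h$ is defined on $Q^{j-1}$. A cell $G/H\times D^j$ determines a map $\partial D^j\to\SP^n(Y)$ with values in the fixed set of $H$. Suppose that it extends to some $g:D^j\to\SP^n(Y)$, with no condition on the values. Then
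\begin{equation}\label{sym}
\frac{c}{\sharp H}\cdot\sum_{\gamma\in H}\gamma g:\ D^j\to\SP^{cn}(Y)
\end{equation}
takes $H$-fixed values and equals $c\cdot h$ on the boundary. So if all these boundary maps are null-homotopic, $c\cdot h$ extends equivariantly over $Q^j$. By \eqref{pi} this is automatic unless $j=2k$. In particular we obtain $h$ on $Q^m$.

\emph{The obstruction.} Since $\SP^n\C^k$ is equivariantly contractible, $h$ extends to an equivariant map $\hat h:Q\to\SP^n\C^k$. The isotropy groups are finite, so the equivariant cohomology of pairs of subcomplexes is the cohomology of their orbit spaces. Thus
$$o(h)=\hat h^*\Theta_n\in H^{2k}_G(Q,Q^m)$$
is a cellular cocycle of $(Q/G,Q_0/G)$. Its value on a $2k$-cell is the normalized degree of the boundary map.

Moving each point of $\hat h(q)$ along the segment to $s(q)$ gives an equivariant homotopy from $\hat h$ to $n\cdot s$, relative to $Q_0$. Therefore $o(h)$ represents $s^*\Theta$, and $o(h)=\delta b$ for a rational cellular $m$-cochain $b$.

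\emph{Removing the obstruction.} Replacing $h$ by a multiple does not change $o(h)$, so we may assume that $nb$ is integral. On each $m$-cell $\sigma$ use \eqref{pi} to change the map $D^m\to\SP^n(Y)$, keeping its boundary values, by the class $-nb(\sigma)$. Then symmetrize as in \eqref{sym}. This gives an equivariant map $h':Q^m\to\SP^{cn}(Y)$ which equals $c\cdot h$ on $Q^{m-1}$. On $\sigma$ it differs from $c\cdot h$ by normalized degree $-b(\sigma)$.

Apply the construction of $o$ to $Q\times[0,1]$, using $c\cdot h$ and $h'$ at the two ends and the constant homotopy on $Q^{m-1}$. With the usual sign convention for differences, the cocycle condition gives $o(h')=o(h)-\delta b=0$. By \eqref{pi}, the boundary maps of all $2k$-cells are now null-homotopic. The first step completes the construction.
\end{proof}

\subsection{From Symmetric Powers to Multisections}

A continuous section of a symmetric power need not have local branches, as $z\mapsto\{\pm\sqrt z\}$ shows. The next lemma repairs this.

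Let $\mathcal Y$ be a polyfold modeled on separable Hilbert spaces, and let $V\to\mathcal Y$ be an sc-smooth Hermitian vector bundle of finite rank. All bundles and sections are understood to be compatible with the morphisms. A \emph{multisection} of $V$ is an invariant assignment of rationally weighted finite subsets of the fibers which is locally given by finitely many sc-smooth branches, with weights of sum one.

\begin{lem}\label{smooth}
Let $h$ be a continuous section of $\SP^n(V)$ over a compact set $C\subset\mathcal Y$, and let $\delta>0$. There is a multisection $\tau$ of $V$ over a neighborhood of $C$ such that, for $y\in C$, every value of $\tau$ at $y$ lies within $\delta$ of a point of $h(y)$.
\end{lem}

\begin{proof}
First we extend $h$. Let $k$ be the rank of $V$. The power sums embed $\SP^n(\C^k)$ equivariantly as a closed semialgebraic subset of $\bigoplus_{j\le n}\mathrm{Sym}^j\C^k$. Its fixed point sets are semialgebraic, hence Euclidean neighborhood retracts. By \cite{Ja} it is a $U(k)$-equivariant neighborhood retract. Extend $h$ as a section of $\bigoplus_j\mathrm{Sym}^jV$, using Tietze's theorem, local averaging and a partition of unity, and then retract. We may now assume that $h$ is defined on an open set.

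Put $\delta_j=3^{-j}\delta$ for $1\le j\le n^2$. The intervals $[\delta_j,2\delta_j]$ are disjoint. For every $y$, one of them contains none of the distances between points of $h(y)$. For this $j$, the relation $|x-x'|<\delta_j$ is an equivalence relation on $h(y)$, whose classes we call $j$-clusters. At points near $y$ the $j$-clusters are still defined, and they correspond to those at $y$ with the same multiplicities.

Cover the domain by invariant charts $U_\alpha$, with centers $y_\alpha$ and scales $j_\alpha$, on which this correspondence holds and $V$ is trivialized equivariantly. For $y\in U_\alpha$ and $x\in h(y)$, take the $j_\alpha$-cluster of $h(y_\alpha)$ which corresponds to that of $x$. Let $c_\alpha(y,x)\in V_y$ be its barycenter, transported by the trivialization. This vector is compatible with morphisms, and $|c_\alpha(y,x)-x|<\delta$ if the charts are small.

Let $(\rho_\alpha)$ be a subordinate invariant sc-smooth partition of unity. Define $\tau(y)$ to consist of the vectors
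$$\sum_\alpha\rho_\alpha(y)\,c_\alpha(y,x),\qquad x\in h(y),$$
each with weight $1/n$, counted with multiplicity. The required estimate follows by convexity.

Near a point $y_0$ only the finitely many $\alpha$ with $y_0\in\supp\rho_\alpha$ occur. Let $j$ be the largest of their indices $j_\alpha$. Each $j$-cluster lies in one $j_\alpha$-cluster for every such $\alpha$, and this inclusion is locally constant. So the displayed vector depends only on $y$ and on the $j$-cluster of $x$. For each cluster it is sc-smooth in $y$. These are the local branches of $\tau$.
\end{proof}

\section{Finite-Dimensional Reduction}

\subsection{Facts from the Fredholm Theory}

We work in an ep-groupoid model of $W\to Z$. For an object $x$, we write $G_x$ for its isotropy group and $W_x$ for the linear fiber over it in the model. We use the following results of \cite{HWZ2,HWZ3}.

\begin{itemize}
\item[(F1)] There are invariant sc-smooth partitions of unity. Every smooth vector in a fiber extends to a local $\mathrm{sc}^+$-section.
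\item[(F2)] There are arbitrarily small open sets $U\supset S$ which \emph{control compactness}: every sequence in $\overline U$ with $N(f(z_\nu))\le1$ has a convergent subsequence.
\item[(F3)] Let $s_t$ be a local family of $\mathrm{sc}^+$-sections depending sc-smoothly on $t\in\R^l$. Suppose that the linearization of $(z,t)\mapsto f(z)-s_t(z)$ is onto at a zero. Then it is onto at all nearby zeros, and these form a smooth manifold of dimension $d+l$. The manifold consists of smooth points, and all levels induce the same topology on it.
\item[(F4)] Let $U$ control compactness. A multisection supported in $U$ of norm less than $1/2$ becomes transversal after adding an arbitrarily small multisection supported in $U$. The solution sets of any two transversal multisections supported in $U$ of norm less than $1$ bound a compact oriented branched suborbifold of $[0,1]\times U$.
\end{itemize}

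We also use the symmetrization procedure of \cite{HWZ3}. A section supported in a chart around $x$ defines a multisection whose branches are its translates under $G_x$, with equal weights. The sum of multisections has as branches all sums of branches.

\subsection{The Obstruction Bundle}

Pardon's theorem \cite[Theorem 1.1]{P2} applies to an orbispace with bounded isotropy orders whose coarse space is paracompact of finite covering dimension. It provides a complex vector bundle of positive rank whose fibers are multiples of the regular representations.

\begin{lem}\label{bundle}
Over a neighborhood of $S$ there are an sc-smooth Hermitian bundle $V$ of rank $k\geq2$, on whose fibers the isotropy groups act faithfully, and a real-linear $\mathrm{sc}^+$ bundle map $\iota:V\to W$ such that
$$\operatorname{im}f'(x)+\iota(V_x)=W_x\qquad\text{for all }x\text{ over }S.$$
\end{lem}

\begin{proof}
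By (F3), $S$ is locally a finite quotient of a subset of a finite-dimensional manifold. Since $S$ is compact, Pardon's theorem gives a continuous Hermitian bundle $V_0$ on $S$.

Choose finitely many charts covering $S$ in which $V_0$ is given by a unitary representation. These representations define sc-smooth bundles $V_\alpha$ over open subsets of $Z$. Over $S$ they come with unitary transition maps $g_{\alpha\beta}$. Choose sc-smooth functions $\rho_\alpha$ supported in these open sets with $\sum\rho_\alpha^2=1$ near $S$. The matrix $(\rho_\alpha\rho_\beta g_{\alpha\beta})$ is an orthogonal projection with image isomorphic to $V_0$.

Using (F1), approximate the $g_{\alpha\beta}$ uniformly on $S$ by sc-smooth homomorphisms $\tilde g_{\alpha\beta}=\tilde g_{\beta\alpha}^*$. Near $S$, the self-adjoint matrix $(\rho_\alpha\rho_\beta\tilde g_{\alpha\beta})$ has spectrum within $1/4$ of $\{0,1\}$. Its spectral subspace for the eigenvalues near $1$ is unaffected by adding indices with $\rho_\alpha=0$. These subspaces therefore form an sc-smooth bundle $V_1$. Its fibers over $S$ are isomorphic as representations to those of $V_0$, and the isotropy groups act faithfully on its fibers near $S$.

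For $x$ over $S$, choose a finite-dimensional $G_x$-invariant space of smooth vectors in $W_x$ which spans the cokernel of $f'(x)$. It is an equivariant quotient of a sum of copies of $(V_1)_x$. Extend the quotient map by (F1), average over $G_x$, and multiply by a cut-off function. By (F3) the resulting map covers the cokernels at all points of $S$ near $x$. The direct sum of finitely many such maps proves the lemma.
\end{proof}

Let $p:\mathcal V\to Z$ be the projection of the total space of $V$. By (F3) the equation
$$f(z)=\iota(v),\qquad (z,v)\in\mathcal V,$$
defines near $S\times\{0\}$ an orbifold $M$ of dimension $d+2k$. It is oriented by the orientation of $f$ and the complex orientation of $V$. The section $s(z,v)=v$ of $p^*V$ over $M$ has zero set $S$.

Fix $U\supset S$ which controls compactness and is so small that $V$ is defined near $\overline U$ and $N(\iota v)\le C|v|$ there. For small $r$, the set
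$$M_r=\{(z,v)\mid z\in\overline U,\ |v|\le r,\ f(z)=\iota(v)\}$$
is compact by (F2). These sets decrease to $S$ as $r\to0$. Hence, for small $r$, the set $M_r$ lies in $M$ and projects into $U$.

If $r$ is a regular value of $|s|$, the unitary frame bundle of $p^*V$ over $M_r$ is a compact $U(k)$-manifold with boundary and with finite isotropy groups. On it, $s$ is an equivariant map to $\C^k$.

\subsection{The Euler Class}

We also write $\Theta$ for a Thom form of $p^*V$ over $M$ supported in $\{|v|<r\}$.

\begin{lem}\label{euler}
If $\omega$ is a closed $d$-form near $S$, then for small $r$,
$$\Phi_f(\omega)=\pm\int_{M_r}p^*\omega\wedge s^*\Theta ,$$
with a sign depending only on orientation conventions.
\end{lem}

\begin{proof}
We may assume that $\omega$ is defined on $U$. Symmetrize finitely many local sections of $V$ which are supported in $U$ and span the fibers over $p(M_r)$. This gives a family of multisections $\tau^t$ of $V$ whose branches are linear in $t$, with surjective $t$-derivative over $p(M_r)$. By Sard's theorem there is a small $t$ for which every branch of $s-p^*\tau^t$ is transversal on $M_r$.

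Put $\lambda=\iota\circ\tau^t$. For a branch $\tau_i$, the map $z\mapsto(z,\tau_i(z))$ identifies the solutions of $f=\iota\tau_i$ with the zeros of $s-\tau_i$ in $M_r$. Both sets are described by the system
$$f(z)=\iota(v),\qquad v=\tau_i(z).$$
Eliminating one equation or the other in the linearized system shows that transversality and orientations correspond.

Thus $\Phi_f(\omega)$ is the integral of $p^*\omega$ over the weighted zero set of a transversal multivalued perturbation of $s$. For a compact group acting with finite isotropy on a finite-dimensional manifold, such an integral equals the integral against the pulled-back Thom form \cite{CMS}. We apply this to the frame bundle.
\end{proof}

Now let $A\subset S$ be closed, and put $K=M_r$ for a small regular value $r$. Let $B$ be a compact suborbifold of codimension zero in the interior of $K$, with smooth boundary and with $A\subset\operatorname{int}B$. If $A$ is empty we take $B$ empty. Put $K'=K\setminus\operatorname{int}B$.

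\begin{lem}\label{vanish}
If condition (b) of Theorem \ref{main} holds, then $s^*\Theta=0$ in $H^{2k}(K',\partial K;\Q)$.
\end{lem}

\begin{proof}
The boundary of $K'$ is $\partial K\sqcup\partial B$. By Poincar\'e--Lefschetz duality it suffices to prove that $\int_K\eta\wedge s^*\Theta=0$ for every closed $d$-form $\eta$ on $K$ which vanishes near $B$. The support of $\Theta$ can be shrunk without changing this integral. So the integral depends only on the cohomology class of $\eta$ on an arbitrarily small neighborhood of $S$.

Triangulate the orbit space of $K$ so that $B$ is a subcomplex. Represent $\eta$ by a real simplicial cocycle $a$ vanishing on $B$. A compact polyhedron is an absolute neighborhood retract, so the inclusion $S\to K$ extends to a continuous map $g$ from a neighborhood of $S$ in $Z$ to the orbit space of $K$. This map takes a neighborhood of $A$ into $B$. Moreover, $g\circ p$ is homotopic to the inclusion on a neighborhood of $S$ in $K$, because the two maps agree on $S$.

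Let $(\psi_v)$ be an sc-smooth partition of unity subordinate to the preimages under $g$ of the open stars of the vertices. Consider the Whitney form
$$\omega=d!\sum_{[v_0,\dots,v_d]}a(v_0,\dots,v_d)\sum_{i=0}^d(-1)^i\psi_{v_i}\,d\psi_{v_0}\wedge\dots\wedge\widehat{d\psi_{v_i}}\wedge\dots\wedge d\psi_{v_d}.$$
It is closed because $a$ is a cocycle. A simplex contributes at $z$ only if it is a face of the carrier of $g(z)$, so $\omega$ vanishes near $A$. By the \v Cech--de Rham isomorphism, $p^*\omega$ represents $(g\circ p)^*[a]$, which equals $[\eta]$ near $S$. Lemma \ref{euler} and (b) now give
$$\int_K\eta\wedge s^*\Theta=\pm\Phi_f(\omega)=0.\qedhere$$
\end{proof}

\subsection{Injective Obstruction Maps}

Proposition \ref{obs} will produce a perturbation depending on $(z,v)$, whereas we need one depending on $z$ alone. If $\iota$ were injective, we could recover $v$ from $f(z)=\iota(v)$. An equivariant injection need not exist, because $W_x$ may lack some representations of $G_x$. A multivalued injection does exist. This is the only place where the dimension of the fibers is used.

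\begin{lem}\label{inj}
Assume that the fibers of $W$ over $S$ are infinite-dimensional. There is a family $\iota^t$ of multivalued linear $\mathrm{sc}^+$ bundle maps $V\to W$, with $t$ in a finite-dimensional vector space $T$, whose branches are affine in $t$ and equal $\iota$ at $t=0$. There is also $r_0>0$ such that the following holds for almost every small $t$. If a branch $\jmath$ of $\iota^t$ satisfies
$$f(z)=\jmath(z)w,\qquad z\in\overline U,\quad |w|\le r_0,$$
then $\jmath(z)$ is injective.
\end{lem}

\begin{proof}
Fix a positive integer $R\ge d+4k$. Smooth vectors are dense in the fibers. So around each point of $S$ there is a chart with $R$ pointwise independent $\mathrm{sc}^+$-sections $e_1,\dots,e_R$. In a trivialization of $V$ consider the local bundle map
$$v\mapsto\rho\sum_{i=1}^R t_i(v)e_i,\qquad t_i\in\operatorname{Hom}_\R(\C^k,\R),$$
where $\rho$ is an invariant cut-off function. Choose finitely many of these maps, with independent parameters, so that the sets $\{\rho\ne0\}$ cover $S$. Symmetrize them and add them to $\iota$. This defines $\iota^t$. For $x$ over $S$, for every local branch $\jmath^t$ and for every $v'\neq0$, the affine map $t\mapsto\jmath^t(x)v'$ has rank at least $R$.

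Fix $x$ and a branch. By (F3) the set
$$\mathcal M=\{(z,w,t)\mid f(z)=\jmath^t(z)w\}$$
is near $(x,0,0)$ a manifold of dimension $d+2k+\dim T$. It contains $(x,0,t)$ for all small $t$. Given a unit vector $v'$, choose a bounded linear map $L$ from the model fiber to $\R^R$ such that $t\mapsto L\jmath^t(x)v'$ is onto. Then
$$\mathcal M\times S^{2k-1}\to\R^R,\qquad (z,w,t,v'')\mapsto L\jmath^t(z)v''$$
is a submersion near $(x,0,0,v')$. Its zero set there has dimension $\dim T+d+4k-1-R<\dim T$. The projection of this zero set to $T$ therefore has measure zero.

By compactness of $S$ and of the sphere, finitely many such neighborhoods suffice for all $x$, all branches and all $v'$. By (F2) they contain, up to morphisms, all solutions with $|w|$ and $|t|$ small. Discarding the finitely many null sets proves the lemma.
\end{proof}

\section{Proof of the Completeness Theorem}

\subsection{Necessity}

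Assume (a), and let $\omega$ be a closed form near $S$ which vanishes on an open set $O\supset A$. Choose $U$ controlling compactness, with closure in the domain of $\omega$. Choose $\lambda$ as in (a) with $N(\lambda)<1/2$.

By (F4) there are multisections $\lambda_\nu$ with $N(\lambda_\nu)\to0$ such that $\lambda\oplus\lambda_\nu$ is transversal. For large $\nu$ we have $S(f,\lambda\oplus\lambda_\nu)\subset O$. Otherwise (F2) would give a limit point in $S(f,\lambda)\setminus O$. Hence $\Phi_f(\omega)=0$.

\subsection{Sufficiency}

Assume (b), and let $U$, $O$ and $\varepsilon$ be given. Shrink $U$ so that Section 3 applies and all branches $\jmath$ of $\iota^t$ with $|t|\le1$ satisfy $N(\jmath w)\le C|w|$ over $\overline U$. Choose a regular value $r$ of $|s|$ so small that
$$3r\le r_0,\qquad 3Cr<\min(1,\varepsilon),\qquad M_{3r}\subset M,\qquad p(M_{3r})\subset U.$$
Put $K=M_r$, and choose $B$ as in Lemma \ref{vanish} with $p(B)\subset O$.

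\medskip\noindent
\emph{Step 1: a continuous perturbation on $M$.}
The frame bundle over $(K',\partial K)$ is a finite $U(k)$-CW pair \cite{Il}. Lemma \ref{vanish} and Proposition \ref{obs} give a continuous section $h$ of $\SP^n(p^*V)$ over $K'$ which never contains $0$ and equals $n\cdot s$ on $\partial K$.

After a radial retraction onto the ball of radius $r$, all points of $h$ have norm at most $r$. Extend $h$ over $B$ by scaling it to zero in a collar of $\partial B$. Extend it over $M_{3r}\setminus K$ by $n\cdot s$. Then
$$h_1(y)=\{s(y)-x\mid x\in h(y)\},\qquad y\in M_{3r},$$
is a continuous section whose points have norm at most $2r$. On the compact set $M_{3r}\setminus\operatorname{int}B$ we have $s(y)\notin h_1(y)$. Hence the distance from $s(y)$ to $h_1(y)$ has a positive lower bound there.

\medskip\noindent
\emph{Step 2: a multisection on $\mathcal V$.}
Apply Lemma \ref{smooth} to $h_1$ and $M_{3r}\subset\mathcal V$, with $\delta$ smaller than that bound and than $r$. Multiply the result by a cut-off function which equals $1$ on $M_{3r}$ and is supported close to it. We obtain a multisection $\tau$ of $p^*V$ on $\mathcal V$. Its values have norm less than $3r$, it is trivial outside the preimage of a closed subset of $Z$ contained in $U$, and
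\begin{equation}\label{fix}
(z,w)\in M_{3r}\ \text{ and }\ w\text{ is a value of }\tau\text{ at }(z,w)\quad\Longrightarrow\quad z\in O .
\end{equation}

\medskip\noindent
\emph{Step 3: elimination of $v$.}
Averaging and patching the level zero inner products gives an invariant sc-smooth inner product on the fibers of $W$. For a real-linear map $\jmath:V_z\to W_z$, let $\jmath^*$ denote its adjoint.

Fix a small $t$ as in Lemma \ref{inj}. By that lemma and (F2) there is $\mu>0$ such that $\det(\jmath^*\jmath)\ge\mu$ at $z$ whenever a branch $\jmath$ of $\iota^t$ satisfies $f(z)=\jmath(z)w$ with $z\in\overline U$ and $|w|\le3r$. Choose a smooth function $\chi\ge0$ with $\chi(0)>0$ and $\chi=0$ on $[\mu,\infty)$. Put
$$\ell_\jmath=\bigl(\jmath^*\jmath+\chi(\det\jmath^*\jmath)\,\mathrm{Id}\bigr)^{-1}\jmath^* .$$
This map is always defined and depends sc-smoothly on $z$. It is a left inverse of $\jmath$ wherever $\det(\jmath^*\jmath)\ge\mu$.

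Define $\lambda^t$ to have at $z$ the values $\jmath(z)w$. Here $\jmath(z)$ runs through the values of $\iota^t$, and $w$ runs through the values of $\tau$ at the point $(z,\ell_\jmath f(z))$ of $\mathcal V$. The weights are multiplied. This definition uses only weighted sets of values, so it is compatible with morphisms.

To find branches near an object $x$, take the finitely many branches $\jmath$ near $x$. For each of them take the branches $\tau_i$ of $\tau$ near $(x,\ell_\jmath f(x))$. The branches of $\lambda^t$ are
$$z\mapsto\jmath(z)\,\tau_i\bigl(z,\ell_\jmath f(z)\bigr).$$
Each is a finite combination of $\mathrm{sc}^+$-sections with sc-smooth coefficients. Thus $\lambda^t$ is an $\mathrm{sc}^+$-multisection. It is supported in $U$, and $N(\lambda^t)\le3Cr<\varepsilon$.

\medskip\noindent
\emph{Step 4: the solutions.}
Let $z\in S(f,\lambda^t)$. Then $z\in U$, because $\lambda^t$ is trivial outside $U$ and $S\subset U$. We have $f(z)=\jmath(z)w$, where $w$ is a value of $\tau$ at $(z,\ell_\jmath f(z))$. Since $|w|\le3r$, the choice of $\mu$ gives $\ell_\jmath f(z)=w$. So $w$ is a value of $\tau$ at $(z,w)$.

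Suppose that for a sequence of admissible parameters $t_\nu\to0$ there are solutions $z_\nu\notin O$, with corresponding vectors $w_\nu$. By (F2) a subsequence of $(z_\nu,w_\nu)$ converges to a point $(z,w)$ with $z\notin O$. All branches of $\iota^{t_\nu}$ converge to $\iota$, so $(z,w)\in M_{3r}$. The graph of $\tau$ is closed, so $w$ is a value of $\tau$ at $(z,w)$. This contradicts \eqref{fix}.

Hence $S(f,\lambda^t)\subset O$ for every sufficiently small admissible $t$. This proves Theorem \ref{main}.\qed

\section{Appendix}

\subsection{Normalization of the Branched Integral}\label{norm}

In \cite{HWZ3,HWZi} the local branched integral is divided by the order of the \emph{effective} isotropy group. This is the quotient of $G_x$ by the subgroup acting trivially near $x$. On a polyfold of varying dimension the order of that subgroup can jump, and homotopy invariance then fails.

\begin{example}
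Take the splicing of \cite{HWZs} on a weighted Sobolev scale $E$ over $L^2(\R)$. Here $\pi_t=0$ for $t\le0$. For $t>0$, the map $\pi_t$ is the orthogonal projection onto the line spanned by $\beta(\,\cdot+e^{1/t})$, where $\beta$ is a fixed bump function. Let $X=\{(t,e)\mid\pi_te=e\}$, and consider the strong bundle with fibers $\R\oplus\pi_t(E)$. The group $\Z/2$ acts on base and fiber by $e\mapsto-e$.

The equivariant sections
$$f_c(t,e)=(t-c,e),\qquad -1\le c\le1,$$
have filled versions given by the same formula on $\R\oplus E$. They form a proper homotopy of oriented Fredholm sections of index zero. Each has the single transversal zero $(c,0)$, with positive sign. The group acts trivially near $(-1,0)$ and effectively near $(1,0)$. Dividing by the order of the effective isotropy group therefore gives degree $1$ for $f_{-1}$ and degree $1/2$ for $f_1$.
\end{example}

As I recall it, the later monograph \cite{HWZb} introduces a regularity condition which excludes such behavior. With the full isotropy group no condition is needed.

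\begin{prop}
Normalized by $1/\sharp G_x$, the integral over a compact oriented branched suborbifold is well defined and satisfies Stokes' theorem. Consequently $\Phi_f(\omega)$ is independent of the small transversal multisection.
\end{prop}

\begin{proof}
For a form supported in the image of a chart $U_x$, put
$$J_x(\omega)=\sum_i\sigma_i\int_{M_i}\omega ,$$
where the $M_i$ are the local branches and the $\sigma_i$ their weights. By \cite{HWZi}, this unnormalized sum does not depend on the local branching structure. It is also preserved by the local diffeomorphisms induced by morphisms.

Let $\omega$ be supported in the images of both $U_x$ and $U_y$. Consider the space of morphisms from $U_x$ to $U_y$. By the local structure theorem for ep-groupoids \cite{HWZ3}, its source map is a covering of degree $\sharp G_y$ onto its image. Likewise its target map is a covering of degree $\sharp G_x$ onto its image. Integrating the pull-back of $\omega$ in the two ways gives
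$$\sharp G_y\,J_x(\omega)=\sharp G_x\,J_y(\omega).$$
So the numbers $J_x/\sharp G_x$ define a global integral by means of a partition of unity. Stokes' theorem follows from the classical theorem on each branch. The last assertion follows from (F4).
\end{proof}

If the order of the ineffective subgroup is locally constant, the two conventions differ by a locally constant factor. Theorem \ref{main} then holds for both.

\subsection{Invertible Generalized Maps}

The authors of \cite{HWZ3} doubted that an invertible generalized map between ep-groupoids can always be represented by two equivalences. It can, and no inverse function theorem is needed.

\begin{prop}
Every invertible generalized map between ep-groupoids is s-invertible.
\end{prop}

\begin{proof}
It suffices to show that an sc-smooth functor $F$ is an equivalence if $[F]$ is invertible. Such a functor induces an sc-homeomorphism of orbit spaces.

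Represent the inverse of $[F]$ by a diagram. The identity $[F]\circ[F]^{-1}=1$ says that, after refining this diagram, its functor $F'$ has the property that $FF'$ is naturally equivalent to an equivalence. So $FF'$ is an equivalence. Then $[F']$ is invertible, and in the same way there is a functor $F''$ such that $F'F''$ is an equivalence.

At an object in the image of $F''$, the germ of $F'$ has the sc-smooth left inverse $(FF')^{-1}F$ and the sc-smooth right inverse $F''(F'F'')^{-1}$. It is therefore a local sc-diffeomorphism. For the same reason $F'$ is bijective on the isotropy group there.

Since $[F'']$ is invertible, every object is isomorphic to one in the image of $F''$. So both properties hold everywhere. The source maps are \'etale, so $F'$ is also a local sc-diffeomorphism on morphisms. Hence $F'$ is an equivalence. Since $FF'$ is an equivalence, the same reasoning shows that $F$ is one.
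\end{proof}

\end{document}
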